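# The forced p-Laplace equation with a merely nonnegative energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0\le V\in L^1_{\rm loc}(\Omega)$ and suppose that $Q(u)=\int(|\nabla u|^p-V|u|^p)$ is nonnegative on test functions. We prove that $-\Delta_pu-V|u|^{p-2}u=f$ has a finite-energy solution whenever $|\langle f,u\rangle|\le CQ(u)^{1/p}$. This removes both the coercivity hypothesis and the higher integrability hypothesis from a theorem of Szulkin and Willem. We also allow sign-changing potentials and a wider class of data. This gives the existence part of a Fredholm alternative for critical potentials on arbitrary domains.

## 1. Introduction

Let $1<p<\infty$, let $\Omega\subset\mathbb R^N$ be open and connected, and put $\mathcal D=C_c^\infty(\Omega)$. We study
$$-\Delta_pu-V|u|^{p-2}u=f\quad\text{in }\Omega\tag{1}$$
when $Q(u)=Q_V(u)=\int_\Omega(|\nabla u|^p-V|u|^p)\,dx$ is nonnegative on $\mathcal D$. The usual condition on the distribution $f$ is
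$$|\langle f,u\rangle|\le C\,Q(u)^{1/p}\qquad(u\in\mathcal D).\tag{F$_0$}$$

### Known results

Takáč and Tintarev [TT] solved (1) under (F$_0$) when $V\in L^\infty_{\rm loc}$ and $Q$ has no ground state.

Szulkin and Willem [SW, Theorem 4.5] allowed singular $V\ge0$ under two further hypotheses. The first is a remainder inequality
$$\Big(\int_\Omega(|\nabla u|^q+|u|^q)W\,dx\Big)^{p/q}\le Q(u)\qquad(u\in\mathcal D),\tag{2}$$
with $W>0$ continuous and $\max\{1,p-1\}<q\le p$. The second is $V\in L^r_{\rm loc}$, where $r=1$ if $q>N$, $r>1$ if $q=N$, and $1/r+(p-1)(N-q)/(Nq)=1$ if $q<N$. A variant for $q<N$ [SW, Theorem 4.6] uses $1/r+(p-1)(p-q)/q=1$ and an additional Hardy inequality. To my knowledge, these are the best general existence results for $p\ne2$.

Inequality (2) is known for Hardy potentials on bounded domains [VZ, ACP]. The alternative between weak coercivity and existence of a ground state is due to Pinchover and Tintarev [PT] for $V\in L^\infty_{\rm loc}$. Pinchover and Psaradakis [PP] extended it to Morrey classes in which Harnack's inequality holds.

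When there is a ground state and $p\neq2$, the solvability results I know concern resonance at a principal eigenvalue. See [DH, T, FT], the recent papers [BK, B], and [AFT, DHS] for weighted problems on $\mathbb R^N$ and on exterior domains.

### New results

Write $V=V_+-V_-$. Our standing assumption is:

**(V)** $V\in L^1_{\rm loc}(\Omega)$ and $Q\ge0$ on $\mathcal D$. If $p\le N$, then $V_-\in L^s_{\rm loc}(\Omega)$ for some $s>N/p$.

For $V\ge0$, this says only that $Q$ is defined and nonnegative.

Fix a measurable set $S\Subset\Omega$ of positive measure, and let $\rho(u)=\rho_S(u)=\|u\|_{L^{p-1}(S)}$. We weaken (F$_0$) to:

**(F)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that $|\langle f,u\rangle|\le C_\varepsilon Q(u)^{1/p}+\varepsilon\rho(u)$ on $\mathcal D$.

Call $Q$ *subcritical* if $\rho^p\le CQ$ on $\mathcal D$, and *critical* otherwise. By Proposition 5, neither this notion nor (F) depends on $S$. Put
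$$q_*=\frac{N(p-1)}{N-1},\quad\gamma_*=\frac{N(p-1)}{N-p}\quad(p<N);\qquad q_*=p,\quad\gamma_*=\infty\quad(p\ge N).$$
Then $p-1<q_*<\gamma_*$.

Let $A(\xi)=|\xi|^{p-2}\xi$ and $T_kt=\max\{-k,\min\{t,k\}\}$. If $u$ is finite a.e. and $T_ku\in W^{1,p}_{\rm loc}$ for all $k$, we define $\nabla u=\nabla T_ku$ on $\{|u|<k\}$, as usual. Such a function is a **finite-energy solution** of (1) if:

1. $|\nabla u|^{p-1}$ and $V|u|^{p-1}$ are locally integrable, and for all $\psi\in\mathcal D$,
$$\int\big(A(\nabla u)\cdot\nabla\psi-V|u|^{p-2}u\psi\big)\,dx=\langle f,\psi\rangle;\tag{3}$$
2. there are $u_n\in\mathcal D$ with $u_n\to u$ a.e. and $\sup_nQ(u_n)<\infty$.

The second requirement is the Dirichlet condition. Whenever (2) holds with $q>1$, it implies $u\in W_0^{1,q}(\Omega,W\,dx)$, by reflexivity.

**Theorem 1.** *Under (V) and (F), equation (1) has a finite-energy solution $u$. It satisfies $u\in L^\gamma_{\rm loc}$ for $0<\gamma<\gamma_*$ and $|\nabla u|\in L^q_{\rm loc}$ for $0<q<q_*$. If $p>N$ or $V\in L^\infty_{\rm loc}$, then $u\in W^{1,p}_{\rm loc}$.*

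This contains Theorems 4.5 and 4.6 of [SW] and the existence statement of [TT]. It applies, for example, to the sharp Hardy potential on any domain, including $\mathbb R^N$. It also applies to the Poincaré constant on $\omega\times\mathbb R^M$ for every $M\ge1$, whereas [SW] requires $M>p$.

**Theorem 2.** *Assume (V).*

*(a) If $Q$ is subcritical, then for every $0<q<q_*$ inequality (2) holds with some continuous $W>0$.*

*(b) If $Q$ is critical, then (1) with $f=0$ has a positive finite-energy solution $\phi$, locally bounded away from zero, with $\rho(\phi)=1$. Every sequence in $\mathcal D$ with $Q(u_n)\to0$ and $\rho(u_n)\to1$ has a subsequence converging a.e. to $\phi$ or to $-\phi$.*

We call $\phi$ the ground state. In the critical case, (F) expresses orthogonality to $\phi$.

**Corollary 3.** *Assume (V) and let $Q$ be critical. Equation (1) has a finite-energy solution if $\langle f,\phi\rangle=0$ and one of the following holds:*

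*(a) $f\in L^r$ has compact support, where $1<r\le\infty$ and $r'<\gamma_*$;*

*(b) $f\in W^{-1,p'}(\Omega)$ has compact support, and either $V\in L^\infty_{\rm loc}$ or $p>N$;*

*(c) $\Omega$ is any bounded domain, $V$ is its first Dirichlet eigenvalue, and $f\in W^{-1,p'}(\Omega)$. In this case $u\in W_0^{1,p}(\Omega)$.*

Case (c) is the classical resonant problem, here with no regularity assumption on $\partial\Omega$ or $f$.

**Theorem 4 (sharpness).** *Let $\Omega$ be the unit ball.*

*(a) For $1<p\le N$ there is $0\le V\in L^1$ such that $Q$ is subcritical, (2) fails for $q=q_*$ and every $W$, and $V\notin L^r_{\rm loc}$ for all $r>1$. For some $f\in\mathcal D$ satisfying (F$_0$), there is a finite-energy solution with $|\nabla u|\notin L^{q_*}_{\rm loc}$. For $p=2$ it is the only finite-energy solution.*

*(b) For $p=2$ and $N\ge3$, Theorem 1 becomes false if any exponent $s<N/2$ is allowed in (V).*

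## 2. Local estimates

Let $E=W_0^{1,p}(\Omega)\cap L^p(|V|\,dx)$, with its natural norm. It is reflexive, so a bounded sequence in $E$ that converges a.e. converges weakly.

The space $\mathcal D$ is dense in $E$. Indeed, it suffices to approximate bounded $u\ge0$. Take $\varphi_n\in\mathcal D$ converging to $u$ in $W^{1,p}$ and a.e., and mollify $\min\{u,(\varphi_n)_+\}$.

Thus $Q\in C^1(E)$ is nonnegative and $\rho$ is continuous on $E$. Condition (F) extends to $E$ and implies $f\in E^*$. A *cutoff* is a function $\zeta\in\mathcal D$ with $0\le\zeta\le1$.

We use the weak Harnack inequality [MZ, Theorem 3.13]; see also [PP, Section 2].

**(H)** Let $\omega\Subset\omega'\Subset\Omega$ be domains. Let $0\le c\in L^s(\omega')$, with $s>N/p$ if $p\le N$ and $s=1$ if $p>N$. If $0\le w\in W^{1,p}_{\rm loc}(\omega')$ satisfies $-\Delta_pw+cw^{p-1}\ge0$, then
$$\|w\|_{L^\gamma(\omega)}\le C\operatorname*{ess\,inf}_\omega w\qquad(0<\gamma<\gamma_*),$$
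with $C$ independent of $w$. If $p>N$, one may take $\gamma=\infty$.

For $p>N$, this follows by testing with $\zeta^p(w+\delta)^{1-p}$ and applying Morrey's inequality to $\log(w+\delta)$.

**Proposition 5.** *Let $K\Subset\Omega$, $0<\gamma<\gamma_*$, $0<q<q_*$ and $\alpha>0$. There is $C$ such that every $u\in E$ with $Q(u)\le1$ and $\rho(u)\le1$ satisfies*
$$\int_K\Big(|u|^\gamma+\frac{|\nabla u|^p}{(1+|u|)^{1+\alpha}}+|\nabla u|^q+|V||u|^{p-1}\Big)dx\le C.\tag{4}$$
*If $p>N$ or $V\in L^\infty_{\rm loc}$, then also $\int_K(|u|^p+|\nabla u|^p)\le C$.*

*Proof.* **Step 1: the bound on $u$.** In this step $\gamma=\infty$ is allowed if $p>N$. We first show that, for every $S'\Subset\Omega$ of positive measure,
$$\|u\|_{L^\gamma(K)}^p\le C\Big(Q(u)+\int_{S'}|u|^p\Big)\qquad(u\in\mathcal D).\tag{5}$$
Fix domains $\omega\Subset\omega'\Subset\Omega$ with $K\cup S'\subset\omega$. Given $u$, choose an open set $U\Subset\Omega$ containing $\omega'\cup\operatorname{supp}u$. On $\mathcal D$ we have $\int|V||w|^p\le\int|\nabla w|^p+2\int V_-|w|^p$. Sobolev's inequality therefore gives $W_0^{1,p}(U)\subset E$.

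Put
$$V_j=(1-1/j)\min\{V_+,j\}-V_-,\qquad P_j(w)=Q_{V_j}(w)+\int_{S'}|w|^p.$$
Since $Q\ge0$, we have $Q_{V_j}(w)\ge j^{-1}\int|\nabla w|^p$. Thus $P_j$ is coercive on $W_0^{1,p}(U)$, and it is weakly lower semicontinuous by Rellich's theorem. Let $w_j$ minimize $P_j$ under the constraint $w\ge|u|$. Then $-\Delta_pw_j+(1+V_-)w_j^{p-1}\ge0$. By (H),
$$\|u\|_{L^\gamma(K)}^p\le C\big(\operatorname*{ess\,inf}_\omega w_j\big)^p\le C'\int_{S'}w_j^p\le C'P_j(w_j)\le C'P_j(|u|).$$
The constants do not depend on $u$, $U$ or $j$. Letting $j\to\infty$ proves (5).

It follows that $\|u\|_{L^\gamma(K)}\le C(Q(u)^{1/p}+\rho(u))$. Otherwise there would be $v_n\in\mathcal D$ with $\|v_n\|_{L^\gamma(K)}=1$, $Q(v_n)\to0$ and $\rho(v_n)\to0$. By Egorov's theorem, a subsequence would tend to zero uniformly on some $S'\subset S$ of positive measure, contradicting (5). The inequality extends to $E$ by density.

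**Step 2: the gradient.** We may assume $u\ge0$. Take a cutoff $\zeta$ equal to $1$ on $K$, and set
$$v=u+\alpha^{-1}\zeta^p(1+u)^{-\alpha},\qquad\theta=\zeta^p(1+u)^{-1-\alpha}\in[0,1].$$
Where $\zeta>0$, we have $\nabla v=(1-\theta)\nabla u+\theta\frac p\alpha(1+u)\nabla\zeta/\zeta$. By convexity,
$$|\nabla v|^p\le(1-\theta)|\nabla u|^p+(p/\alpha)^p(1+u)^{p-1-\alpha}|\nabla\zeta|^p.$$
Also $0\le v^p-u^p\le C\zeta^p(1+u)^{p-1}$. Hence $Q(v)\ge0$ gives
$$\int\theta|\nabla u|^p\le Q(u)+C\int_{\operatorname{supp}\zeta}(1+V_-)(1+u)^{p-1}.$$
The right side is bounded by Step 1, since $s'(p-1)<\gamma_*$ when $p\le N$.

The condition $q<q_*$ means that $q<p$ and $q/(p-q)<\gamma_*$. For small $\alpha$, Hölder's inequality therefore gives
$$\int_K|\nabla u|^q\le\Big(\int_K\frac{|\nabla u|^p}{(1+u)^{1+\alpha}}\Big)^{q/p}\Big(\int_K(1+u)^{\frac{(1+\alpha)q}{p-q}}\Big)^{1-q/p}\le C.$$

**Step 3: the potential.** From $Q(u+\zeta)\ge0$ and $(u+\zeta)^p-u^p\ge pu^{p-1}\zeta$, we get
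$$p\int V_+u^{p-1}\zeta\le Q(u)+C\int_{\operatorname{supp}\zeta}\big((1+|\nabla u|)^{p-1}+V_-(1+u)^{p-1}\big)\le C.$$
This proves (4).

**Step 4: the last assertion.** If $p>N$, it follows from (4) and the $L^\infty$ bound in Step 1.

Let $V\in L^\infty_{\rm loc}$. Convexity and $Q((1-\zeta^p)u)\ge0$ give
$$\int\zeta^p|\nabla u|^p\le Q(u)+C\int(\zeta^p+|\nabla\zeta|^p)u^p.$$
Replace $\zeta$ by $\zeta^k$, and fix $\bar p>p$ with $W_0^{1,p}\subset L^{\bar p}$. Then
$$\|\zeta^ku\|_{W^{1,p}}\le C+C\|\zeta^{k-1}u\|_p\le C+C\|\zeta^ku\|_{\bar p}^{1-1/k}\|u\|_{L^\gamma(\operatorname{supp}\zeta)}^{1/k},$$
where $1/\gamma=k/p-(k-1)/\bar p$. For large $k$ we have $\gamma<\gamma_*$, and the bound follows. ∎

*Proof of Theorem 2(a).* Let $(\zeta_i)_{i\ge1}$ be a locally finite partition of unity by cutoffs. By Proposition 5 and homogeneity, $\int\zeta_i(|\nabla u|^q+|u|^q)\le C_iQ(u)^{q/p}$. Take $W=\sum_i2^{-i}C_i^{-1}\zeta_i$. ∎

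## 3. Compactness and the subcritical case

Call a sequence $(u_n)\subset E$ *tame* if $Q(u_n)$ and $\rho(u_n)$ are bounded. The next lemma replaces the higher integrability of $V$ used in [SW]. It rests on the convexity of $Q$ as a function of $|u|^p$, as in [DS].

**Lemma 6.** *A tame sequence has a subsequence such that $u_n\to u$ a.e. and in $L^\gamma_{\rm loc}$ for $\gamma<\gamma_*$, $T_ku_n\rightharpoonup T_ku$ in $W^{1,p}_{\rm loc}$ for all $k$, and*
$$V|u_n|^{p-2}u_n\to V|u|^{p-2}u\quad\text{in }L^1_{\rm loc}.$$

*Proof.* By (4), $\arctan u_n$ and $T_ku_n$ are bounded in $W^{1,p}_{\rm loc}$. So a subsequence converges a.e., and its limit is finite by Fatou's lemma. By (4) and Vitali's theorem, it remains to show that $h_n=|V||u_n|^{p-1}$ is uniformly integrable on each compact set $K$.

Suppose it is not. Then for some $\delta>0$ we can choose inductively indices $n_j$ and sets $B_j\subset K$ with
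$$\int_{B_j}h_{n_j}>2\delta,\qquad\int_{B_j}h_{n_i}<2^{-j}\delta\quad(i<j).$$
The sets $B_i'=B_i\setminus\bigcup_{j>i}B_j$ are disjoint, and $\int_{B_i'}h_{n_i}>\delta$.

Let $w_k=(\sum_{i\le k}|u_{n_i}|^p)^{1/p}\in E$. Hölder's inequality gives $|\nabla w_k|^p\le\sum_{i\le k}|\nabla u_{n_i}|^p$. Hence
$$Q(w_k)\le\sum_{i\le k}Q(u_{n_i})\le Ck.$$
Since $u_n$ converges a.e., $\sup_n|u_n|$ is bounded on some $S'\subset S$ of positive measure. Thus $\rho_{S'}(w_k)\le Ck^{1/p}$. Proposition 5, with $S'$ in place of $S$, yields
$$k\delta\le\int_K|V|w_k^{p-1}\le Ck^{(p-1)/p}.$$
This is false for large $k$. ∎

From now on assume (F), and put
$$J(u)=\tfrac1pQ(u)-\langle f,u\rangle,\qquad m=\inf_EJ\in[-\infty,0].$$
A *good sequence* is a tame sequence with $J'(u_n)\to0$ in $E^*$.

Let $\mathcal C_u$ denote the bounded, compactly supported functions in $W^{1,p}(\Omega)$ that vanish a.e. on $\{|u|>M\}$ for some $M$. Put $\chi_L(t)=(T_{2L}t-T_Lt)/L$.

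**Proposition 7.** *Let $u$ be the limit, as in Lemma 6, of a good sequence. Then $u$ has all the properties in Theorem 1. Moreover $|\nabla u|/(1+|u|)\in L^p_{\rm loc}$, and (3) holds for all $\psi\in\mathcal C_u$.*

*Proof.* We use the truncation method of Boccardo and Murat [BM]. Fix a cutoff $\zeta$, a number $k>0$, and $0<\delta<1$. The functions $\zeta T_\delta(u_n-T_ku)$ are bounded in $E$ and converge weakly to $\psi_\delta=\zeta(T_{k+\delta}u-T_ku)$. Test $J'(u_n)$ with them. Using (4) and $\nabla T_ku\cdot\nabla(T_{k+\delta}u-T_ku)=0$, we obtain
$$\limsup_n\int\zeta\big(A(\nabla u_n)-A(\nabla T_ku)\big)\cdot\nabla T_\delta(u_n-T_ku)\le C\delta+\langle f,\psi_\delta\rangle.$$
The right side tends to zero with $\delta$, because $\psi_\delta\to0$ in $E$.

The integrand is nonnegative. On $\{|u|<k,\ |u_n-u|<\delta\}$ it equals $\zeta e_n$, where
$$e_n=(A(\nabla u_n)-A(\nabla u))\cdot(\nabla u_n-\nabla u).$$
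Since $u_n\to u$ a.e., Chebyshev's inequality shows that $e_n\to0$ locally in measure. Strict monotonicity of $A$ gives $\nabla u_n\to\nabla u$ a.e. along a subsequence. By (4), $A(\nabla u_n)\to A(\nabla u)$ in $L^1_{\rm loc}$.

Together with Lemma 6, this proves (3) for $\psi\in\mathcal D$. Proposition 5 and Fatou's lemma give the integrability statements. Density of $\mathcal D$ gives the Dirichlet condition.

Since $|\nabla\chi_L(u)|\le3\cdot\mathbf 1_{\{|u|>L\}}|\nabla u|/(1+|u|)$ for $L\ge1$, we have
$$\zeta\chi_L(u)\to0\ \text{ in }E\quad\text{as }L\to\infty,\quad\text{for every }\zeta\in\mathcal D.\tag{6}$$
Now let $\psi\in\mathcal C_u$, and take a cutoff $\zeta$ equal to $1$ on its support. Testing $J'(u_n)$ with $\zeta\chi_L(u_n)$ gives
$$\limsup_n\frac1L\int_{\{L<|u_n|<2L\}}\zeta|\nabla u_n|^p\le\int_{\{|u|\ge L\}}\big(|\nabla u|^{p-1}|\nabla\zeta|+\zeta|V||u|^{p-1}\big)+\langle f,\zeta\chi_L(u)\rangle=:\varepsilon_L.$$
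By (6), $\varepsilon_L\to0$.

Next test with $\psi(1-|\chi_L(u_n)|)$. For fixed large $L$, these functions converge weakly to $\psi$ in $E$. The fields $(1-|\chi_L(u_n)|)A(\nabla u_n)$ are bounded in $L^{p'}_{\rm loc}$ and converge a.e., hence weakly. So (3) holds with an error of at most $\|\psi\|_\infty\varepsilon_L$. Let $L\to\infty$. ∎

It remains to find a good sequence.

**Lemma 8.** *Suppose $m>-\infty$, $J(u_n)\to m$, and $\rho(u_n)$ is bounded. Then there is a good sequence $(\tilde u_n)$ with $\|\tilde u_n-u_n\|_E\to0$.*

*Proof.* Ekeland's principle gives $\tilde u_n$ with $\|\tilde u_n-u_n\|_E\to0$, $J(\tilde u_n)\to m$ and $J'(\tilde u_n)\to0$. Then $\rho(\tilde u_n)$ is bounded, and (F) bounds $Q(\tilde u_n)$. ∎

If $Q$ is subcritical, then $J\ge Q/p-CQ^{1/p}$, and Lemma 8 applies to every minimizing sequence. **This proves Theorem 1 in the subcritical case.**

## 4. The ground state

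In Sections 4–6, $Q$ is critical. Choose $0\le\phi_j\in E$ with $Q(\phi_j)\to0$ and $\rho(\phi_j)=1$. Apply Lemma 8 and Proposition 7 with $f=0$. Along a subsequence, $\phi_j\to\phi\ge0$ a.e., where $\phi$ is a finite-energy solution, $\rho(\phi)=1$, and
$$\int A(\nabla\phi)\cdot\nabla\psi=\int V\phi^{p-1}\psi\qquad(\psi\in\mathcal C:=\mathcal C_\phi).\tag{7}$$

Test (7) with $\psi\min\{1,(1-\phi)_+/\delta\}$, where $0\le\psi\in\mathcal D$, and let $\delta\to0$. This shows that $T_1\phi$ is a supersolution of $-\Delta_pw+V_-w^{p-1}=0$. By (H), $\phi$ is locally bounded away from zero. Define
$$\Gamma=\nabla\phi/\phi\in L^p_{\rm loc},\qquad d\mu=\phi^p\,dx,\qquad Z=\{\Gamma=0\}.$$

The space $\mathcal C$ is dense in $E$ by (6). It is invariant under multiplication by $\phi$, by $1/\phi$, and by bounded $W^{1,p}_{\rm loc}$ functions. For $w\in\mathcal C$ we have $\int_{\{w\ne0\}}(1+|\Gamma|^p)\,d\mu<\infty$.

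For $a,b\in\mathbb R^N$, put
$$R(a,b)=|a+b|^p-|a|^p-pA(a)\cdot b,\qquad H(a,b)=A(a+b)-A(a).$$
We use the standard inequalities
$$R(a,b)\asymp|b|^2(|a|+|b|)^{p-2},\qquad|H(a,b)|\le C|b|(|a|+|b|)^{p-2},\tag{8}$$
whose constants depend only on $p$. The first underlies the simplified energy of [PTT]. It implies
$$R(a,b)\le C(|a|^p+|b|^p),\qquad|b|^p\le\varepsilon|a|^p+C_\varepsilon R(a,b).\tag{9}$$

Testing (7) with $\phi|w|^p$ gives Picone's identity (compare [AH]):
$$Q(\phi w)=\mathcal Q(w):=\int R(w\Gamma,\nabla w)\,d\mu\qquad(w\in\mathcal C).\tag{10}$$

*Proof of Theorem 2(b).* We allow $u_n\in E$. By density, assume $u_n=\phi v_n$ with $v_n\in\mathcal C$. By Lemma 6, along a subsequence $v_n\to v$ a.e. and $\rho(\phi v)=1$. By (9) and (10), for compact $K$,
$$\int_K|\nabla T_kv_n|^p\,dx\le\varepsilon k^p\int_K|\Gamma|^p\,dx+C_{\varepsilon,K}Q(u_n).$$
Let $n\to\infty$ and then $\varepsilon\to0$. Every $T_kv$ is constant, so $v\equiv1$ or $v\equiv-1$. ∎

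We next allow constants to be added to $w$. On $\mathcal W=\mathcal C\oplus\mathbb R$, define $\mathcal Q$ by the integral in (10), and put
$$\mathcal F(w_0+t)=\langle f,\phi w_0\rangle\quad(w_0\in\mathcal C,\ t\in\mathbb R),\qquad\mathcal J=\mathcal Q/p-\mathcal F.$$
The space $\mathcal W$ is stable under composition with Lipschitz functions.

**Lemma 9.** *For $w\in\mathcal W$ there are $u_j\in E$ with $|u_j|\le C\phi$, $u_j\to\phi w$ a.e., $Q(u_j)\to\mathcal Q(w)$ and $\langle f,u_j\rangle\to\mathcal F(w)$.*

*Proof.* By density, we may take $0\le\phi_j\in\mathcal C$ with $\phi_j\to\phi$ a.e. and $Q(\phi_j)\to0$. Put $\eta_j=\min\{1,\phi_j/\phi\}$. Then $\eta_j\to1$ a.e., and $\mathcal Q(\eta_j)\le Q(\phi_j)\to0$. By (F), $\langle f,\phi\eta_j\rangle\to0$.

For $w=w_0+t$, take $u_j=\phi(w_0+t\eta_j)$, and let $D=\{w_0\ne0\}$. The complement of $D$ contributes at most $|t|^p\mathcal Q(\eta_j)$ to $\mathcal Q(w_0+t\eta_j)$, and nothing to $\mathcal Q(w)$. In $L^p(D,\mu)$ we have $\eta_j\Gamma\to\Gamma$ and, by (9), $\nabla\eta_j\to0$. So the integrals over $D$ converge as well. ∎

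Consequently,
$$\inf_{\mathcal W}\mathcal J=\inf_{\mathcal C}\mathcal J=m,\qquad|\mathcal F(w)|\le C\big(\mathcal Q(w)^{1/p}+\rho(\phi w)\big)\quad(w\in\mathcal W).\tag{11}$$

## 5. The critical case with $p\ge2$

By Lemmas 8 and 9, it suffices to prove that $m>-\infty$ and to find a minimizing sequence for $\mathcal J$ with $\rho(\phi w_n)$ bounded.

Shrink $S$ so that $\phi$ is bounded on it, and let $\tau(w)$ be the mean of $w$ over $S$. Since $p\ge2$,
$$R(a,b)\asymp|b|^p+|a|^{p-2}|b|^2.\tag{12}$$
Poincaré's inequality gives, for open $\omega\Subset\Omega$,
$$\|w-\tau(w)\|_{W^{1,p}(\omega)}\le C_\omega\mathcal Q(w)^{1/p}.\tag{13}$$
Also $\rho(\phi w)\le C\|w\|_{L^p(S)}$.

**Step 1: a splitting.** Let $\tau\in\mathbb R$ and $0\le M\le|\tau|/2$. We claim that there are $2$-Lipschitz functions $g,h$, vanishing on $[\tau-M,\tau+M]$, such that for all $w\in\mathcal W$,
$$w-\tau=T_M(w-\tau)+g(w)+h(w),\qquad\mathcal Q(g(w))+\mathcal Q(h(w))\le C_p\mathcal Q(w).\tag{14}$$
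By symmetry, assume $\tau\ge0$. Take $g(t)=\min\{t,(\tau/2-t)_+\}$, and define $h$ by the identity in (14). Then $|g(t)|\le|t|$. The function $h$ is constant for $t\le\tau/4$, and $|h(t)|\le4t$ for $t\ge\tau/4$. The energy estimate follows from (12).

Use (14) with $M=0$ and $\tau=\tau(w)$. Since $\mathcal F(1)=0$ and $|g(w)|,|h(w)|\le2|w-\tau|$, estimates (11) and (13) give
$$|\mathcal F(w)|\le C\mathcal Q(w)^{1/p}.$$
Hence $m>-\infty$, and minimizing sequences have bounded energy.

**Step 2: vanishing tails.** *If $z_n\in\mathcal W$, $\mathcal Q(z_n)\le\Lambda$, and for a.e. $x$ we have $z_n(x)=0$ for all large $n$, then $\mathcal F(z_n)\to0$.*

Fix $w\in\mathcal C$, $L>\|w\|_\infty$ and $\sigma\ne0$. Put
$$y_n=w(1-|\sigma z_n|/L)_+,\qquad v_n=y_n+\sigma z_n.$$
We have $|y_n|\le|w|$ and $|\nabla y_n|\le|\nabla w|+|\sigma||\nabla z_n|$. By (12), $\phi y_n$ is bounded in $E$. It converges a.e. to $\phi w$, so $\mathcal F(y_n)\to\mathcal F(w)$.

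On $\{z_n=0\}$ we have $v_n=w$, and on $\{y_n=0\}$ we have $v_n=\sigma z_n$. The corresponding gradients agree a.e. on these sets. On the remaining set, $w\ne0$, $z_n\ne0$ and $|v_n|\le2L$. So (9) and (12) give
$$\mathcal Q(v_n)\le\mathcal Q(w)+C_p|\sigma|^p\Lambda+C_p\int_{\{w\ne0,\,z_n\ne0\}}(L^p|\Gamma|^p+|\nabla w|^p)\,d\mu.$$
The last integral tends to zero by dominated convergence. Since $\mathcal J(v_n)\ge m$,
$$\limsup_n\sigma\mathcal F(z_n)\le\mathcal J(w)-m+C_p\Lambda|\sigma|^p.$$
Take the infimum over $w$, divide by $|\sigma|$, and let $\sigma\to0$ from either side. This proves the claim.

**Step 3: truncating a minimizing sequence.** Let $(w_n)\subset\mathcal W$ be minimizing, and put $\tau_n=\tau(w_n)$. If $(\tau_n)$ has a bounded subsequence, (13) finishes the proof. If $p=2$, then $w_n-\tau_n$ is also minimizing, and again we are done.

So assume $p>2$ and $|\tau_n|\to\infty$. Pass to a subsequence along which $\mathcal Q(w_n)$ and $\mathcal F(w_n)$ converge and, by (13), $w_n-\tau_n$ converges a.e. to a finite limit. Put $y_n^M=T_M(w_n-\tau_n)$. We claim that
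$$\varepsilon(M):=\limsup_n|\mathcal F(w_n)-\mathcal F(y_n^M)|\to0\quad\text{as }M\to\infty.\tag{15}$$
Otherwise, choose $M_k\to\infty$ and $n_k\to\infty$ with $M_k\le|\tau_{n_k}|/2$ such that the difference stays away from zero. By (14), it equals $\mathcal F(g_k(w_{n_k}))+\mathcal F(h_k(w_{n_k}))$. Both arguments have bounded energy and vanish where $|w_{n_k}-\tau_{n_k}|\le M_k$. This contradicts Step 2.

**Step 4: convex combinations.** Fix $M$, and put $d\nu=|\Gamma|^{p-2}d\mu$. Where $\nabla y_n^M\ne0$, we have $|w_n|\ge|\tau_n|-M$. By (12), $\nabla y_n^M$ is bounded in $L^p(\mu)$, and
$$\int|\nabla y_n^M|^2\,d\nu\le C(|\tau_n|-M)^{2-p}\to0.$$
Along a subsequence, $\nabla y_n^M\rightharpoonup G$ in $L^p(\mu)$, and the last estimate forces $G=0$ outside $Z$. Since $R(0,b)=|b|^p$,
$$\int|G|^p\,d\mu\le\liminf_n\int_Z|\nabla w_n|^p\,d\mu\le\lim_n\mathcal Q(w_n).$$

By Mazur's lemma, there are convex combinations $\bar y_k$ of $\{y_n^M:n\ge k\}$ with $\nabla\bar y_k\to G$ in $L^p(\mu)$. They satisfy $|\bar y_k|\le M$ and $\nabla\bar y_k\to0$ in $L^2(\nu)$. Therefore
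$$\mathcal Q(\bar y_k)\le\int_Z|\nabla\bar y_k|^pd\mu+C\int_{\Omega\setminus Z}|\nabla\bar y_k|^pd\mu+CM^{p-2}\int|\nabla\bar y_k|^2d\nu\longrightarrow\int|G|^pd\mu.$$
It follows that $\limsup_k\mathcal J(\bar y_k)\le m+\varepsilon(M)$. Moreover,
$$\|\bar y_k\|_{L^p(S)}\le\sup_n\|w_n-\tau_n\|_{L^p(S)}\le C,$$
with $C$ independent of $M$. By (15), a diagonal choice gives the required minimizing sequence. ∎

## 6. The critical case with $1<p<2$

Here $m=-\infty$ is possible. We use a saddle geometry, as in the classical resonant problem [DH, T]. For $p<2$, (8) gives
$$R\le C\min\{|b|^p,|a|^{p-2}|b|^2\},\qquad|H||b|+|H|^{p'}\le CR,\qquad|H|^2\le C|a|^{p-2}R.\tag{16}$$

**Step 1: the geometry.** Let $\ell(u)=\int_S|u|^{p-2}u$, a continuous function on $E$. On $\{\ell=0\}$ we have $\rho^p\le CQ$. Otherwise Theorem 2(b) and Lemma 6 would give $\ell(\phi)=0$. Hence
$$m_0:=\inf_{\{\ell=0\}}J>-\infty,$$
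and sequences realizing this infimum are tame. If $m_0=m$, Lemma 8 finishes the proof.

Suppose $m<m_0$, and choose $w\in\mathcal C$ with $\mathcal J(w)<m_0$. By (16) and dominated convergence,
$$\lim_{|t|\to\infty}\mathcal J(w+t)=\frac1p\int_Z|\nabla w|^p\,d\mu-\mathcal F(w)\le\mathcal J(w).$$
Lemma 9 therefore gives $e_\pm\in E$ with $\pm\ell(e_\pm)>0$ and $J(e_\pm)<m_0$. Every path joining them meets $\{\ell=0\}$. So the mountain pass level $c$ satisfies $c\ge m_0>\max J(e_\pm)$.

For a $C^1$ functional with this geometry, the mountain pass theorem in Cerami's form [E, Chapter IV, §1] gives $u_n$ with
$$J(u_n)\to c,\qquad(1+\|u_n\|_E)\|J'(u_n)\|_{E^*}\to0.$$
By density, assume $u_n=\phi w_n$ with $w_n\in\mathcal C$. Since $J(u)-\langle J'(u),u\rangle=-Q(u)/p'$, we get
$$Q(u_n)\to\Lambda:=-p'c.$$
It remains to show that $\rho(u_n)$ is bounded.

**Step 2: a formula for $Q'$.** Let $w,y\in\mathcal C$, with $y=0$ on $\{|w|\le L\}$ for some $L>0$. Write $a=w\Gamma$ and $b=\nabla w$. Testing (7) with $\phi|w|^{p-2}wy\in\mathcal C$ gives
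$$\int V|w|^{p-2}wy\,d\mu=\int\Big[A(a)\cdot(y\Gamma+\nabla y)+(p-1)\frac ywA(a)\cdot b\Big]d\mu.$$
Using $H\cdot a-(p-1)A(a)\cdot b=R-H\cdot b$, we obtain
$$\frac1p\langle Q'(\phi w),\phi y\rangle=\int\Big[H\cdot\nabla y+\frac yw(R-H\cdot b)\Big]d\mu.\tag{17}$$

**Step 3: boundedness.** Suppose $\rho(u_n)\to\infty$ along a subsequence. Applying Theorem 2(b) to $u_n/\rho(u_n)$, we may assume $|w_n|\to\infty$ a.e. Let $R_n,H_n$ be the values of $R,H$ at $(w_n\Gamma,\nabla w_n)$.

Fix $z\in\mathcal C$ and $L>0$, and put $z_n=z|\chi_L(w_n)|$. By (9),
$$\int_{\{z\ne0\}}|\nabla\chi_L(w_n)|^p\,d\mu\le C\int_{\{z\ne0\}}|\Gamma|^p\,d\mu+CL^{-p}Q(u_n).$$
Thus $\phi z_n$ is bounded in $E$ and converges weakly to $\phi z$. Test $J'(u_n)$ with it. We have $|z_n/w_n|\le\|z\|_\infty/L$ and $|\nabla z_n|\le|\nabla z|+\|z\|_\infty|\nabla w_n|/L$. So (16) and (17) give
$$\mathcal F(z)\le\limsup_n\int|H_n||\nabla z|\,d\mu+\frac{C\Lambda\|z\|_\infty}L.\tag{18}$$

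The set $\{z\ne0\}\setminus Z$ has finite $\mu$-measure, and $|w_n\Gamma|\to\infty$ a.e. on it. Since $R_n$ is bounded in $L^1(\mu)$, the last inequality in (16) shows that $H_n\to0$ in measure there. Also $H_n$ is bounded in $L^{p'}(\mu)$. Hence this set contributes $o(1)$ to the integral in (18).

On $Z$ we have $|H_n|^{p'}=R_n$ and $|\nabla z|^p=R(z\Gamma,\nabla z)$. Apply Hölder's inequality in (18) and let $L\to\infty$:
$$\mathcal F(z)\le\Lambda^{1/p'}\mathcal Q(z)^{1/p}\le\frac\Lambda{p'}+\frac{\mathcal Q(z)}p.$$
Thus $\mathcal J(z)\ge c$ for all $z\in\mathcal C$. This contradicts $m<m_0\le c$.

So $(u_n)$ is a good sequence. **The proof of Theorem 1 is complete.** ∎

## 7. Orthogonal data and sharpness

*Proof of Corollary 3.* In each case, $f$ is bounded on tame sequences, and $\langle f,u_n\rangle\to\langle f,u\rangle$ whenever a tame sequence converges a.e. to $u$. For (a) and (b), this follows from Proposition 5.

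For (c), it suffices to note that tame sequences are bounded in $W_0^{1,p}$. Otherwise $\|u_n\|_p\to\infty$ along a subsequence, and $u_n/\|u_n\|_p$ has a further subsequence converging in $L^p$ to a function of norm one. Proposition 5 shows that this limit is zero, a contradiction. This bound also gives $u\in W_0^{1,p}$ for the solution.

If (F) failed, there would be $\varepsilon>0$ and $u_n\in\mathcal D$ with
$$Q(u_n)^{1/p}+\rho(u_n)=1,\qquad|\langle f,u_n\rangle|>nQ(u_n)^{1/p}+\varepsilon\rho(u_n).$$
Then $Q(u_n)\to0$ and $\rho(u_n)\to1$. Theorem 2(b) gives $|\langle f,\phi\rangle|\ge\varepsilon$, a contradiction. So Theorem 1 applies. ∎

*Proof of Theorem 4(a).* Let $t(r)=\int_r^1\sigma^{-(N-1)/(p-1)}d\sigma$. It maps $(0,1]$ onto $[0,\infty)$; denote its inverse by $r(t)$. Let $\kappa$ be the area of the unit sphere.

Put $a_1=2$. Inductively, put $\beta_j=a_j^{-1/(p-1)}$, choose $b_j>a_j$ with
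$$\beta_j^{q_*}\log\frac{r(a_j)}{r(b_j)}\ge1,$$
and set $a_{j+1}=b_j+1$. Take a smooth concave function $y$ with $y(t)=t$ on $[0,1]$ and $y'=\beta_j$ on $[a_j,b_j]$. Define
$$U(x)=y(t(|x|)),\qquad V_0=-\Delta_pU/U^{p-1}\ge0,\qquad V=V_0\mathbf 1_{\{t>2\}}.$$
After integration over spheres, the measures $|\nabla U|^pdx$, $-\Delta_pU\,dx$ and $|\nabla U|^{q_*}dx$ become, respectively,
$$\kappa(y')^p\,dt,\qquad-\kappa\big((y')^{p-1}\big)'\,dt,\qquad\kappa(y')^{q_*}\,dr/r.$$
Thus $V_0\in L^1$. On the shell $b_j<t<a_{j+1}$, its mass is at least $\kappa(\beta_j^{p-1}-\beta_{j+1}^{p-1})a_{j+1}^{1-p}$. By making each change of slope occur on a short enough interval, we arrange that $\int V^{1+1/j}\ge j$ on this shell. Then $V\notin L^r_{\rm loc}$ for every $r>1$.

Picone's identity gives $Q_{V_0}\ge0$ for test functions supported away from the origin. This extends to $\mathcal D$, since a point has zero $p$-capacity and $V_0\in L^1$. Hence
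$$Q_V(u)\ge\int(V_0-V)|u|^p,\qquad 0\le V_0-V\in\mathcal D\setminus\{0\}.$$
So $Q_V$ is subcritical, and $f=(V_0-V)U^{p-1}\in\mathcal D$ satisfies (F$_0$).

Let $U_j=\min\{U,y(a_j)\}\in E$. Integration by parts gives $Q_{V_0}(U_j)\le\kappa\beta_j^{p-1}y(a_j)\le\kappa$. Thus $Q_V(U_j)$ is bounded, whereas
$$\int_{\{t>2\}}|\nabla U_j|^{q_*}\,dx\ge\kappa(j-1).$$
So (2) fails for $q=q_*$. The flux $\kappa(y')^{p-1}$ tends to zero at the origin. Hence $U$ is a finite-energy solution with datum $f$, and $|\nabla U|\notin L^{q_*}_{\rm loc}$.

Finally let $p=2$, and let $\mathcal H$ be the Hilbert completion of $(\mathcal D,Q^{1/2})$. Given two finite-energy solutions, let $v_n$ be the difference of their approximating sequences. It is bounded in $\mathcal H$. By Lemma 6 and (3), along a subsequence $(v_n,\psi)_{\mathcal H}\to0$ for all $\psi\in\mathcal D$. So $v_n\rightharpoonup0$ in $\mathcal H$, and hence weakly in $L^1_{\rm loc}$ by Proposition 5. The two solutions therefore coincide. ∎

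*Proof of Theorem 4(b).* Put
$$t=\log(e/|x|),\qquad\Phi=\exp(2Nt\sin\log t),\qquad V=-\Delta\Phi/\Phi.$$
Then $|V|\le C|x|^{-2}$, so $V\in L^s$ for all $s<N/2$. Considering the intervals where $\sin\log t\ge1/2$, and those where $\sin\log t\le0$, we find
$$\int_0^{1/2}\Phi\,r^{N-1}dr=\infty,\qquad\int_0^{1/2}\Phi^{-2}r^{1-N}dr=\infty.\tag{19}$$
For test functions supported away from the origin, $Q(u)=\int\Phi^2|\nabla(u/\Phi)|^2$. These functions are dense in $E=H_0^1$, so $Q\ge0$.

Take a nonzero radial $f\in\mathcal D$ with $f\ge0$, supported in $\{1/2<|x|<1\}$. It satisfies (F$_0$) by Poincaré's inequality on this annulus.

Suppose $u$ is a finite-energy solution. By weak compactness away from the origin, $w=u/\Phi$ has zero trace on the unit sphere and $\int\Phi^2|\nabla w|^2<\infty$. Its spherical mean satisfies
$$-(r^{N-1}\Phi^2\bar w')'=r^{N-1}\Phi f,\qquad\bar w(1)=0.$$
Near $0$, the quantity $r^{N-1}\Phi^2\bar w'$ is constant. Finiteness of the energy and (19) force this constant to be zero. Hence $\bar w$ is a positive constant near $0$, and (19) gives $u\notin L^1_{\rm loc}$.

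But $|\nabla u|\in L^1_{\rm loc}$ implies $u\in L^1_{\rm loc}$, by Poincaré's inequality applied to $T_ku$. This is a contradiction. ∎
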